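\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{coro}[equation]{Corollary}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{lassum}[equation]{$\lambda$-assumption}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BF}{\mathfrak{B}\mathfrak{F}}
\newcommand{\iso}{\overset{\sim}{\longrightarrow}}
\DeclareMathOperator{\coker}{Coker}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\can}{can}

\begin{document}

\title[Homotopy classification by elementary means]{Classifying Leavitt path algebras up to involution preserving homotopy by elementary means}
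\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Corti\~nas used hermitian bivariant $K$-theory to show that the Leavitt path algebra of a finite, purely infinite simple graph is determined by its Bowen-Franks group, up to involution preserving homotopy and matricial stabilization. We give a short, self-contained proof, whose main tool is the abelianization of the infinite unitary group. It requires no regularity or coherence hypothesis on the ground ring. In the unital case of the theorem it also makes the stabilization unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Fix a commutative unital ring $\ell$ with involution. Let $E$ be a finite directed graph, with vertices $E^0$, edges $E^1$, source and range maps $s,r$, and incidence matrix $A_E$. One attaches to it a $*$-algebra over $\ell$, the Leavitt path algebra $L(E)$ \cite{lpabook}, and a pointed abelian group, the Bowen-Franks group
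\[
\BF(E)=\coker(I-A_E^t),\qquad [1]_E=\sum_{v\in E^0}[v].
\]
For purely infinite simple $E$, this group determines the graph $C^*$-algebra up to stable isomorphism, by the work of Cuntz and R\o rdam \cite[Theorem 6.5]{ror}. Whether it determines $L(E)$ up to Morita equivalence is a well-known question, surveyed in \cite{survey}. The main result of Corti\~nas' article \cite{classinvo} is that it determines $L(E)$ up to involution preserving homotopy and matricial stabilization. Our purpose is to prove this result directly. As in \cite{classinvo,cv}, we consider the following condition, which holds for instance if $2$ is invertible in $\ell$.

\begin{lassum}\label{lambda}
There exists $\lambda\in\ell$ with $\lambda+\lambda^*=1$.
\end{lassum}

The next statement is proved as Theorem \ref{thm:pos}. We explain its terms below.

\begin{thm}\label{intro:pos}
Let $E$ and $F$ be finite, purely infinite simple graphs and $\xi:\BF(E)\iso\BF(F)$ an isomorphism. Suppose that $\ell$ satisfies \ref{lambda} and that $-1$ is positive in $\ell$. Then there are very full $*$-homomorphisms $\phi:L(E)\to L(F)$ and $\psi:L(F)\to L(E)$, compatible with $\xi$ and $\xi^{-1}$, such that
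\[
\psi\phi\sim^*_{M_{\pm2}}\id_{L(E)},\qquad \phi\psi\sim^*_{M_{\pm2}}\id_{L(F)}.
\]
If $\xi([1]_E)=[1]_F$, they can be taken unital and with $\psi\phi\sim^*\id_{L(E)}$ and $\phi\psi\sim^*\id_{L(F)}$.
\end{thm}

We say that $-1$ is \emph{positive} in a $*$-algebra $R$ if $-1=\sum_ix_ix_i^*$ for finitely many $x_i\in R$. A projection $p\in R$ is \emph{very full} if $pR$ contains an isometry, and a $*$-homomorphism is very full if it sends $1$ to such a projection. The relation $\sim^*$ of \emph{$*$-homotopy} is the equivalence relation generated by $H(0)\sim^*H(1)$, where $H:A\to R[t]$ is a $*$-homomorphism, $t^*=t$, and $H(i)$ is its evaluation at $t=i$. The algebra $M_n=M_n\ell$ carries the conjugate transpose involution. We write $M_\pm$ for the $2\times2$ matrices with the involution $z\mapsto Jz^*J$, where $J=\operatorname{diag}(1,-1)$. The diagonal corner inclusions are denoted $\iota_1,\iota_2:R\to M_2R$ and $\iota_+,\iota_-:R\to M_\pm R=M_\pm\otimes R$, and $\alpha\sim^*_{M_{\pm2}}\beta$ means that $\iota_+\iota_1\alpha\sim^*\iota_+\iota_1\beta$. Compatibility says that $\phi$ acts as $\xi$ on the $K_0$-classes of the vertices; see \eqref{eq:compat}.

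A $*$-algebra $R$ is \emph{strictly properly infinite} if it has elements $s_1,s_2$ with $s_i^*s_j=\delta_{i,j}$. For $*$-homomorphisms into such an $R$, put $\alpha\boxplus\beta=s_1\alpha s_1^*+s_2\beta s_2^*$, and write $\alpha\sim^s_{M_{\pm2}}\beta$ if $\alpha\boxplus\gamma\sim^*_{M_{\pm2}}\beta\boxplus\gamma$ for some $\gamma$. Without positivity we have the following, proved as Theorem \ref{thm:gen}.

\begin{thm}\label{intro:gen}
Let $E$, $F$ and $\xi$ be as above, and suppose only that $\ell$ satisfies \ref{lambda}. Then there are very full $*$-homomorphisms $\Phi:L(E)\to M_\pm L(F)$ and $\Psi:L(F)\to M_\pm L(E)$, compatible with $\xi$ and $\xi^{-1}$, such that
\[
M_\pm(\Psi)\Phi\sim^s_{M_{\pm2}}\iota_+^2,\qquad M_\pm(\Phi)\Psi\sim^s_{M_{\pm2}}\iota_+^2.
\]
\end{thm}

These two theorems contain \cite[Theorems 1.1, 1.5, 14.1 and 14.2]{classinvo}. The proofs given there need $L(E)$ and $L(F)$ to be $K_0^h$-regular, which is ensured by taking $\ell$ regular supercoherent with $2$ invertible. For $\ell$ a field and with no regard to involutions, the classification is due to Corti\~nas and Montero \cite[Theorem 6.1]{cm2}. It was extended to regular supercoherent rings in \cite[Theorem 14.4]{classinvo}, and Theorem \ref{thm:noinv} below gives it over every commutative ring. The $C^*$-algebraic prototype of all these statements is due to Cuntz \cite[Proposition 1]{cclass}.

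The earlier algebraic proofs that we know of, including that of the refinement in \cite{lift}, identify homotopy classes of homomorphisms with bivariant $K$-groups. In \cite{classinvo} this takes the triangulated category $kk^h$ of \cite{cv}, the computation of Cohn and Leavitt path algebras in $kk^h$, regularity theorems, Poincar\'e duality and a universal coefficient theorem. We use none of these, and we do not reprove them, because we never compute a set of homotopy classes. Instead, to two $*$-homomorphisms $\alpha,\beta:L(E)\to R$ that send each vertex to equivalent projections we assign, by an explicit formula, a class
\[
d(\alpha,\beta)\in\coker(I-A_E)\otimes\cU_\infty(R)_{ab}.
\]
Its vanishing is a sufficient condition for homotopy (Theorem \ref{thm:htpy}). Our main technical result, Proposition \ref{prop:lift}, lifts $\xi$ to a $*$-homomorphism $\phi$ such that
\begin{equation}\label{intro:key}
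d(\alpha\phi,\beta\phi)=Q\,d(\alpha,\beta),
\end{equation}
where $Q$ is an integer matrix that induces an isomorphism of cokernels. The proof of \eqref{intro:key} consists of counting how often each Cuntz-Krieger relation is used in the definition of $\phi$. Surjectivity of the map induced by $Q$ then provides a left homotopy inverse of $\phi$, and injectivity shows that it is also a right inverse.

Several ingredients are borrowed. Comparing two homomorphisms through a unitary, whose class is read in a cokernel as above, goes back to Cuntz \cite{chomo} and R\o rdam \cite{ror}; the algebraic versions are in \cite{cm2} and \cite[Section 13]{classinvo}. Our moves on words are the defining relations of the graph monoid of \cite{amp}. If degrees are ignored, Section \ref{sec:words} amounts to the known fact that the nonzero elements of that monoid form the group $\BF(E)$ \cite{agp,amp}. The degree is akin to Matui's index map \cite{matui} and to R\o rdam's explicit description of $K_1$ (see \cite[Section 4]{cm2}). The matrix $Q$ is chosen as in \cite[Lemma 6.4]{classinvo}, and the device which makes a rotation unitary comes from \cite[Lemma 5.4]{cv}. Our contribution is to realize $Q$ by moves and to use \eqref{intro:key} in place of composition in $kk^h$. Whatever we borrow is proved below.

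The sections are arranged as follows. Section \ref{sec:prelis} fixes notation. Section \ref{sec:words} contains the combinatorics of words. Section \ref{sec:diff} introduces the class $d$. In Section \ref{sec:lift} we prove \eqref{intro:key} and construct $\phi$ and $\psi$; up to this point $\ell$ is arbitrary. Homotopies are built in Section \ref{sec:htpy}, and the classification theorems are deduced in Section \ref{sec:class}.

\section{Preliminaries}\label{sec:prelis}

\subsection{Projections and equivalences}
All our $*$-algebras are unital $\ell$-algebras with a semilinear involution. Homomorphisms need not be unital, and are applied to matrices entrywise. We write $\epsilon_{i,j}$ for the matrix units, $1_n$ for the identity matrix, $\oplus$ for block sum, and $\ad(x)(z)=xzx^*$.

A \emph{projection over} $R$ is a self-adjoint idempotent in some $M_nR$. An \emph{equivalence} $x:p\to q$ between projections is a rectangular matrix with $x=qxp$, $x^*x=p$ and $xx^*=q$; we write $p\sim q$ if there is one. Equivalences form a groupoid, and are preserved by block sums and by $*$-homomorphisms. Let $\cU(p)$ be the group of equivalences $p\to p$. If $p,q\in R$ are orthogonal, the row $(p,q)$ is an equivalence $p\oplus q\to p+q$.

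Write $p\precsim q$ if $p\sim q'$ for some projection $q'\le q$. This relation is transitive and compatible with $\oplus$. A projection $q\in R$ is very full if and only if $1\precsim q$, so composites of very full $*$-homomorphisms are very full. The algebra $R$ is strictly properly infinite if and only if $1_2\precsim1$. In that case $1_n\precsim 1$ for all $n$, whence
\begin{equation}\label{eq:absorb}
p\precsim q\quad\text{for every projection $p$ over $R$ and every very full $q\in R$.}
\end{equation}
Let $K_0(R)^*$ be the Grothendieck group of the monoid of equivalence classes of projections over $R$.

\subsection{Unitary \texorpdfstring{$K_1$}{K1}}
Let $\cU_\infty(R)$ be the union of the groups $\cU(1_n)$ under $u\mapsto u\oplus1$, and let $K_1(R)^*$ be its abelianization, written additively. For a projection $p\in M_nR$ and $u\in\cU(p)$, let $[u]\in K_1(R)^*$ be the class of $u+1_n-p$. Then $u\mapsto[u]$ is a group homomorphism. A $*$-homomorphism $f$ induces a homomorphism $f_*$ on $K_1(-)^*$, with $f_*[u]=[f(u)]$.

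\begin{lem}\label{lem:k1}
Let $u\in\cU(p)$, $u'\in\cU(p')$, and let $x:p\to q$ be an equivalence. Then $[u\oplus u']=[u]+[u']$ and $[xux^*]=[u]$. If $R$ is strictly properly infinite, then $\cU(q)\to K_1(R)^*$ is onto for every very full projection $q\in R$.
\end{lem}
\begin{proof}
The first identity holds because permutation matrices are unitary. The second holds because the unitary $\left[\begin{smallmatrix}1-p&x^*\\x&1-q\end{smallmatrix}\right]$ conjugates $(u+1-p)\oplus1$ into $1\oplus(xux^*+1-q)$. For the last assertion, let $u\in\cU(1_n)$ and choose $x:1_n\to q'\le q$ by \eqref{eq:absorb}. Then $xux^*+q-q'\in\cU(q)$ has class $[u]$.
\end{proof}

\subsection{Leavitt path algebras}
From now on all graphs are finite and \emph{purely infinite simple}: there is a cycle, every cycle has an exit, and every vertex connects by a path to every cycle. Such a graph $E$ has no sinks. Let $w_0$ be the source of an exit of a cycle. Then
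\begin{equation}\label{eq:w0}
\text{$w_0$ emits at least two edges, and every vertex connects to $w_0$.}
\end{equation}
The entry $(A_E)_{v,w}$ counts the edges from $v$ to $w$. We view the elements of $\Z^{E^0}$ as rows, with standard basis $\{\chi_v\}$, so that $\BF(E)=\Z^{E^0}/\Z^{E^0}(I-A_E)$.

For each vertex $v$, order the edges $e_1,\dots,e_n$ with source $v$ and let $c_v$ be the row $(e_1,\dots,e_n)$. The defining relations of $L(E)$ say exactly that the vertices are orthogonal projections and that each
\[
c_v:\bigoplus_{s(e)=v}r(e)\to v
\]
is an equivalence. Thus a $*$-homomorphism $\alpha:L(E)\to R$ amounts to a family of orthogonal projections $\alpha(v)\in R$ together with equivalences $\alpha(c_v):\bigoplus_{s(e)=v}\alpha(r(e))\to\alpha(v)$. The unit of $L(E)$ is $\sum_vv$.

Sending each vertex to its class defines a homomorphism $\can':\BF(E)\to K_0(L(E))^*$. We call $\phi:L(E)\to L(F)$, respectively $\Phi:L(E)\to M_\pm L(F)$, \emph{compatible} with $\xi:\BF(E)\to\BF(F)$ if
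\begin{equation}\label{eq:compat}
\phi_*\circ\can'=\can'\circ\,\xi,\qquad\text{respectively}\qquad\Phi_*\circ\can'=(\iota_+)_*\circ\can'\circ\,\xi.
\end{equation}
The compatibility conditions of \cite[Section 14]{classinvo} are the images of these identities under the natural map from $K_0(-)^*$ to homotopy hermitian $K_0$, so they follow from \eqref{eq:compat}.

\section{Words and Bowen-Franks groups}\label{sec:words}

A \emph{word} in $E$ is a finite sequence of vertices, written $a=v_1\oplus\dots\oplus v_n$. We use the same symbol for the corresponding diagonal projection over $L(E)$. Put $|a|=\sum_i\chi_{v_i}$, and let $[a]\in\BF(E)$ be its class. There are three kinds of \emph{moves} between words. Each has an associated equivalence and a \emph{degree} in $\Z^{E^0}$.
\begin{itemize}
\item A \emph{permutation} of the letters of $a$ has equivalence $\sigma a$, where $\sigma$ is the permutation matrix, and degree $0$.
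\item A \emph{contraction} $a\oplus\bigoplus_{s(e)=v}r(e)\to a\oplus v$ has equivalence $a\oplus c_v$ and degree $\chi_v$.
\item An \emph{expansion} is the reverse of a contraction. It has equivalence $a\oplus c_v^*$ and degree $-\chi_v$.
\end{itemize}
A \emph{rewriting} $\rho:a\to b$ is a finite sequence of moves leading from $a$ to $b$. Let $x_\rho:a\to b$ be the composite of their equivalences and $\deg\rho$ the sum of their degrees. Checking one move at a time, we get
\begin{equation}\label{eq:deg}
|b|-|a|=(\deg\rho)(I-A_E).
\end{equation}
Write $a\preceq b$ if $b$ can be rewritten as $a\oplus a'$ for some possibly empty word $a'$. This relation is transitive, is compatible with $\oplus$, and implies $a\precsim b$.

\begin{lem}\label{lem:order}
If $a$ and $b$ are words and $b$ is nonempty, then $a\preceq b$.
\end{lem}
\begin{proof}
If $v$ connects to $w$, expanding along a path shows that $w\preceq v$. So \eqref{eq:w0} gives $w_0\preceq b$ and $w_0\oplus w_0\preceq w_0$. Hence every word whose letters are all $\preceq w_0$ is $\preceq b$. Now expand all the letters of $a$, and do so $|E^0|$ times in succession. Each letter of the resulting word is the range of a path of length $|E^0|$. Such a path meets a cycle, so $w_0$ connects to its range.
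\end{proof}

\begin{coro}\label{coro:order}
Every element of $\BF(E)$ is the class of a nonempty word. The algebra $L(E)$ is strictly properly infinite, and $1\precsim b$ for every nonempty word $b$. If $\alpha:L(E)\to R$ is very full, then so is $\alpha(\mu\mu^*)$ for every path $\mu$, and in particular so is $\alpha(v)$ for every vertex $v$.
\end{coro}
\begin{proof}
Any element of $\BF(E)$ is of the form $[b]-[a]$ with $b$ nonempty. Rewrite $b$ as $a\oplus w_0\oplus a'$; then $[b]-[a]=[w_0\oplus a']$ by \eqref{eq:deg}. The other assertions follow from the lemma, since $1\sim\bigoplus_{v\in E^0}v$ and $\mu\mu^*\sim r(\mu)$.
\end{proof}

The next lemma says that \eqref{eq:deg} is the only restriction on degrees.

\begin{lem}\label{lem:degree}
Let $a$ and $b$ be nonempty words and let $m\in\Z^{E^0}$ satisfy $|b|-|a|=m(I-A_E)$. Then there is a rewriting $a\to b$ of degree $m$. In particular, nonempty words with the same class in $\BF(E)$ are equivalent projections.
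\end{lem}
\begin{proof}
Given rewritings $\rho:a\to a'$ and $\rho':b\to b'$, the triple $(a',b',m-\deg\rho+\deg\rho')$ satisfies the hypothesis, by \eqref{eq:deg}. Since rewritings are reversible, it suffices to prove the lemma for that triple. So by Lemma \ref{lem:order} we may assume that both $a$ and $b$ contain the letter $w_0$.

Write $m=m_+-m_-$ with $m_\pm\ge0$ coordinatewise. By Lemma \ref{lem:order} again, $w_0$ can be rewritten as a word $c$ with $|c|\ge m_++m_-$. Performing this same rewriting inside both $a$ and $b$ does not change $m$. Thus we may assume that $|a|\ge m_-$ and $|b|\ge m_+$.

For each $v$, expand $(m_-)_v$ of the occurrences of $v$ in $a$ and $(m_+)_v$ of those in $b$. We obtain rewritings $a\to a''$ and $b\to b''$ of degrees $-m_-$ and $-m_+$. By \eqref{eq:deg}, $|a''|=|b''|$, so $a''$ and $b''$ differ by a permutation. The composite $a\to a''\to b''\to b$ has degree $m$.
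\end{proof}

\section{The difference class of two \texorpdfstring{$*$}{*}-homomorphisms}\label{sec:diff}

Let $\alpha,\beta:L(E)\to R$ be $*$-homomorphisms. A \emph{comparison} $y:\alpha\to\beta$ is a family of equivalences $y_v:\alpha(v)\to\beta(v)$, $v\in E^0$. If there is one, we call $\alpha$ and $\beta$ \emph{comparable}. For a word $a=v_1\oplus\dots\oplus v_n$ put $y_a=y_{v_1}\oplus\dots\oplus y_{v_n}$, and for an equivalence $x:a\to b$ between words put
\[
u_y(x)=y_b^*\,\beta(x)\,y_a\,\alpha(x)^*\in\cU(\alpha(b)).
\]
In particular we have the elements
\[
u_{y,v}:=u_y(c_v)=\sum_{s(e)=v}y_v^*\beta(e)y_{r(e)}\alpha(e)^*\in\cU(\alpha(v)).
\]
Let $\delta(y)\in(K_1(R)^*)^{E^0}$ be the column with entries $[u_{y,v}]$.

\begin{lem}\label{lem:count}
For every rewriting $\rho$ we have $[u_y(x_\rho)]=(\deg\rho)\,\delta(y)$.
\end{lem}
\begin{proof}
For composable $x$ and $x'$ we have $u_y(x'x)=u_y(x')\cdot\alpha(x')u_y(x)\alpha(x')^*$. By Lemma \ref{lem:k1}, the map $x\mapsto[u_y(x)]$ therefore takes composites to sums and inverses to negatives. It remains to consider permutations and contractions. If $x:a\to b$ comes from a permutation, then $\beta(x)y_a=y_b\alpha(x)$, so $[u_y(x)]=0$. For a contraction, $u_y(a\oplus c_v)=\alpha(a)\oplus u_{y,v}$ has class $[u_{y,v}]$.
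\end{proof}

Set
\[
D(E,R)=\coker\bigl(I-A_E:(K_1(R)^*)^{E^0}\to(K_1(R)^*)^{E^0}\bigr).
\]
The \emph{difference class} $d(\alpha,\beta)\in D(E,R)$ is the class of $\delta(y)$. Given a family $g=(g_v)$ with $g_v\in\cU(\alpha(v))$, let $\alpha_g$ be the $*$-homomorphism defined by
\[
\alpha_g(v)=\alpha(v),\qquad\alpha_g(e)=g_{s(e)}\alpha(e).
\]

\begin{lem}\label{lem:d}
Let $\alpha,\beta,\gamma:L(E)\to R$ be comparable.
\begin{itemize}
\item[i)] The class $d(\alpha,\beta)$ does not depend on the comparison $y$.
\item[ii)] We have $d(\alpha,\gamma)=d(\alpha,\beta)+d(\beta,\gamma)$, and $d(f\alpha,f\beta)=f_*d(\alpha,\beta)$ for every $*$-homomorphism $f:R\to S$.
\item[iii)] Suppose that $R$ is strictly properly infinite and $\alpha$ is very full. Then every representative of $d(\alpha,\beta)$ equals $\delta(y)$ for some comparison $y$, and every element of $D(E,R)$ equals $d(\alpha,\alpha_g)$ for some $g$.
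\end{itemize}
\end{lem}
\begin{proof}
If $y:\alpha\to\beta$ is one comparison, the others are the families $yg=(y_vg_v)$ with $g_v\in\cU(\alpha(v))$. We have
\begin{equation}\label{eq:gauge}
u_{yg,v}=g_v^*\,u_{y,v}\sum_{s(e)=v}\alpha(e)g_{r(e)}\alpha(e)^*.
\end{equation}
The sum is the conjugate of $\bigoplus_{s(e)=v}g_{r(e)}$ by $\alpha(c_v)$. Hence $\delta(yg)=\delta(y)-(I-A_E)[g]$, where $[g]$ is the column $([g_v])$. This proves i).

If $z:\beta\to\gamma$ is a comparison, then $u_{zy,v}=(y_v^*u_{z,v}y_v)u_{y,v}$. Moreover $u_{f(y),v}=f(u_{y,v})$. This proves ii).

Under the hypotheses of iii), $[g]$ can be any column, by Lemma \ref{lem:k1} and Corollary \ref{coro:order}. The first assertion of iii) follows from the formula for $\delta(yg)$. For the second, note that the comparison $\alpha\to\alpha_g$ given by $y_v=\alpha(v)$ has $u_{y,v}=g_v$.
\end{proof}

We write $\alpha\approx\beta$ if $\alpha$ and $\beta$ are comparable and $d(\alpha,\beta)=0$. By part ii) of the lemma, $\approx$ is an equivalence relation, and $\alpha\approx\beta$ implies $f\alpha\approx f\beta$.

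\section{Lifting maps of Bowen-Franks groups to \texorpdfstring{$*$}{*}-algebra maps}\label{sec:lift}

\begin{prop}\label{prop:lift}
Let $\xi:\BF(E)\to\BF(F)$ be a group homomorphism. There are a very full $*$-homomorphism $\phi:L(E)\to L(F)$, unital if $\xi([1]_E)=[1]_F$, and a matrix $Q\in\Z^{E^0\times F^0}$, with the following properties.
\begin{itemize}
\item[i)] If $a$ and $b$ are nonempty words in $E$ and $F$ with $\xi[a]=[b]$, then $\phi(a)\sim b$. In particular $\phi$ is compatible with $\xi$.
\item[ii)] For every $*$-algebra $R$, multiplication by $Q$ induces a map $D(F,R)\to D(E,R)$. It is an isomorphism if $\xi$ is.
\item[iii)] If $\alpha,\beta:L(F)\to R$ are comparable, then so are $\alpha\phi$ and $\beta\phi$, and
\[
d(\alpha\phi,\beta\phi)=Q\,d(\alpha,\beta).
\]
\end{itemize}
\end{prop}
\begin{proof}
For each $v\in E^0$ choose a nonempty word $p_v$ in $F$ with $[p_v]=\xi[v]$, and let $P$ be the matrix with rows $|p_v|$. As $P$ lifts $\xi$, the rows of $(I-A_E)P$ vanish in $\BF(F)$. So there is an integer matrix $Q$ with
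\begin{equation}\label{eq:chain}
(I-A_E)P=Q(I-A_F).
\end{equation}
Any such $Q$ induces a map $D(F,R)\to D(E,R)$.

Suppose that $\xi$ is an isomorphism. Let $N_E$ and $N_F$ be the kernels of $I-A_E$ and $I-A_F$ acting on rows. These matrices are square, so both kernels are free of rank equal to that of $\BF(E)\cong\BF(F)$. Moreover $N_E$ is a direct summand of $\Z^{E^0}$. Keep $Q$ unchanged on a complement of $N_E$, and redefine it on $N_E$ to be an isomorphism onto $N_F$. Then \eqref{eq:chain} still holds, and $(Q,P)$ is a quasi-isomorphism between the two-term complexes with differentials $I-A_E$ and $I-A_F$. A quasi-isomorphism between bounded complexes of free abelian groups is a chain homotopy equivalence. Applying $\hom(-,K_1(R)^*)$ and taking $H^1$, we get ii).

Next we define $\phi$. Put $p'_v=\bigoplus_{s(e)=v}p_{r(e)}$. Row $v$ of \eqref{eq:chain} reads $|p_v|-|p'_v|=Q_v(I-A_F)$. By Lemma \ref{lem:degree} there is a rewriting $p'_v\to p_v$ of degree $Q_v$; let $x_v$ be its equivalence. By Corollary \ref{coro:order} and \eqref{eq:absorb}, there is an equivalence $z$ from $\bigoplus_vp_v$ to a projection $q\in L(F)$. If $\xi([1]_E)=[1]_F$, Lemma \ref{lem:degree} allows us to take $q=1$. Split the row $z$ into blocks $z_v$ according to the summands $p_v$. The $z_vz_v^*$ are orthogonal projections with sum $q$, and $z_v:p_v\to z_vz_v^*$ is an equivalence. Hence
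\[
\phi(v)=z_vz_v^*,\qquad\phi(c_v)=z_v\,x_v\Bigl(\bigoplus_{s(e)=v}z_{r(e)}\Bigr)^*
\]
defines a $*$-homomorphism with $\phi(1)=q$. It is very full by Corollary \ref{coro:order}. Since $\phi(v)\sim p_v$, Lemma \ref{lem:degree} gives i).

Finally, let $y:\alpha\to\beta$ be a comparison. Then $\tilde y_v=\beta(z_v)\,y_{p_v}\,\alpha(z_v)^*$ defines a comparison $\alpha\phi\to\beta\phi$, and substituting the formula for $\phi(c_v)$ gives
\[
u_{\tilde y,v}=\alpha(z_v)\,y_{p_v}^*\,\beta(x_v)\,y_{p'_v}\,\alpha(x_v)^*\,\alpha(z_v)^*=\alpha(z_v)\,u_y(x_v)\,\alpha(z_v)^*.
\]
By Lemmas \ref{lem:k1} and \ref{lem:count}, $[u_{\tilde y,v}]=Q_v\,\delta(y)$. Thus $\delta(\tilde y)=Q\,\delta(y)$, which proves iii).
\end{proof}

\begin{thm}\label{thm:inverse}
Let $\xi:\BF(E)\iso\BF(F)$ be an isomorphism and let $\phi$ be as in Proposition \ref{prop:lift}. There is a very full $*$-homomorphism $\psi:L(F)\to L(E)$, compatible with $\xi^{-1}$ and unital if $\xi([1]_E)=[1]_F$, such that $\psi\phi\approx\id_{L(E)}$ and $\phi\psi\approx\id_{L(F)}$.
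\end{thm}
\begin{proof}
Let $Q$ be the matrix that accompanies $\phi$, and let $\psi_0$ be given by Proposition \ref{prop:lift} applied to $\xi^{-1}$. By part i) of the proposition, $\psi_0\phi$ and $\phi\psi_0$ are comparable with the identity maps. By part ii) and Lemma \ref{lem:d} iii), there is $\psi=(\psi_0)_g$ such that
\[
Q\,d(\psi_0,\psi)=d(\psi_0\phi,\id).
\]
Since $\psi$ agrees with $\psi_0$ on vertices, it is very full, compatible with $\xi^{-1}$, and unital if $\psi_0$ is. For the same reason $\psi\phi$ and $\phi\psi$ are comparable with the identity maps. The left hand side above equals $d(\psi_0\phi,\psi\phi)$, so $d(\psi\phi,\id)=0$ by Lemma \ref{lem:d} ii). Consequently
\[
Q\,d(\phi\psi,\id)=d(\phi\psi\phi,\phi)=\phi_*d(\psi\phi,\id)=0.
\]
As $Q$ is injective on $D(F,L(F))$, we conclude that $d(\phi\psi,\id)=0$.
\end{proof}

\section{Difference classes and homotopy}\label{sec:htpy}

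In this section $\ell$ satisfies the $\lambda$-assumption \ref{lambda}.

\begin{lem}[cf. {\cite[Lemma 5.4]{cv}, \cite[Lemmas 8.11 and 8.12]{classinvo}}]\label{lem:rot}
There is a projection $\pi\in M_\pm M_2[t]$ with $\pi(0)=\iota_+\iota_1(1)$ and $\pi(1)=\iota_+\iota_2(1)$. If $\beta:A\to R$ is a $*$-homomorphism and $y\in R$ is an equivalence with target $\beta(1)$, then $\ad(y^*)\beta\sim^*_{M_{\pm2}}\beta$.
\end{lem}
\begin{proof}
Put
\[
f=\begin{bmatrix}\lambda&\lambda^*\\\lambda&\lambda^*\end{bmatrix}\in M_\pm,\qquad
G=\begin{bmatrix}1&-t\\0&1\end{bmatrix}\begin{bmatrix}1&0\\t&1\end{bmatrix}\begin{bmatrix}1&-t\\0&1\end{bmatrix}\in M_2[t].
\]
In $M_\pm$ we have $f^2=f$ and $f^*=1-f$. Hence $W=f\otimes G+f^*\otimes(G^*)^{-1}$ is unitary. Both $G(0)=1$ and $G(1)=\epsilon_{2,1}-\epsilon_{1,2}$ are unitary, so $W(i)=1\otimes G(i)$ for $i=0,1$. Take $\pi=W\iota_+\iota_1(1)W^*$.

The map $H(a)=\pi\otimes\beta(a)$ is a $*$-homotopy from $\iota_+\iota_1\beta$ to $\iota_+\iota_2\beta$. Let $Y=1\otimes(y\oplus\beta(1))\in M_\pm\otimes M_2R$. Since $YY^*$ acts as the identity on the image of $H$, the map $\ad(Y^*)H$ is a $*$-homotopy too. It goes from $\iota_+\iota_1\ad(y^*)\beta$ to $\iota_+\iota_2\beta$.
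\end{proof}

Let $p$ be a projection over $R$. Call $u\in\cU(p)$ \emph{null-homotopic} if there is an equivalence $U:p\to p$ over $R[t]$ with $U(0)=p$ and $U(1)=u$. These elements form a subgroup of $\cU(p)$.

\begin{lem}\label{lem:null}
Let $R$ be strictly properly infinite, with $-1$ positive in $R$. Let $p,q\in R$ be orthogonal projections, with $q$ very full. If $u\in\cU(p)$ and $[u]=0$, then $u+q$ is null-homotopic in $\cU(p+q)$.
\end{lem}
\begin{proof}
We first show that the commutator of two unitaries $a,b\in S=M_nR$ becomes null-homotopic after adding an identity block. By positivity there is a column $\zeta$ over $M_2S$, say of length $k$, with $\zeta^*\zeta=-1$. The $(k+1)\times2$ matrix $T=1\oplus\zeta$ over $M_2S$ satisfies $T^*T=J$. Therefore
\[
\theta:M_\pm M_2S\to M_{k+1}M_2S,\qquad\theta(z)=TzJT^*
\]
is a $*$-homomorphism, and $\theta\iota_+$ is the upper left corner inclusion. Let $h$ be the $*$-homomorphism $S\to M_{k+1}M_2S[t]$ given by $h(x)=\theta(\pi(1-t)\otimes x)$. The unitary $1+h(a-1)$ equals $1\oplus a\oplus1\oplus\dots\oplus1$ at $t=0$ and $a\oplus1\oplus\dots\oplus1$ at $t=1$. Its commutator with $b\oplus1\oplus\dots\oplus1$ is the desired null-homotopy.

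As $[u]=0$, the element $u+1-p$ is a product of commutators in $\cU_\infty(R)$. So for some $N$ there is a unitary $V\in M_NR[t]$ with $V(0)=1_N$ and $V(1)=(u+1-p)\oplus1_{N-1}$. By \eqref{eq:absorb} there is an equivalence $x:(1-p)\oplus1_{N-1}\to q'\le q$. Then $X=(p,0,\dots,0)+x$ is an equivalence $1_N\to p+q'$, and $XVX^*+q-q'$ is a null-homotopy of $u+q$.
\end{proof}

\begin{thm}\label{thm:htpy}
Let $R$ be strictly properly infinite, with $-1$ positive in $R$, and let $\alpha,\beta:L(E)\to R$ be very full $*$-homomorphisms with $\alpha\approx\beta$. Then there is an equivalence $y:\alpha(1)\to\beta(1)$ such that $\alpha\sim^*\ad(y^*)\beta$. In particular $\alpha\sim^*_{M_{\pm2}}\beta$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:d} iii) there is a comparison $z:\alpha\to\beta$ such that each $u_v:=u_{z,v}$ has class $0$. Formula \eqref{eq:gauge} with $g=(u_v)$ shows that a change of comparison replaces $u_v$ by $\sum_{s(e)=v}\alpha(e)u_{r(e)}\alpha(e)^*$. After $k=|E^0|$ such changes we reach a comparison $y$ with
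\[
u_{y,v}=\sum_\mu\alpha(\mu)u_{r(\mu)}\alpha(\mu)^*=\prod_\mu\Bigl(\alpha(\mu)u_{r(\mu)}\alpha(\mu)^*+\alpha(v-\mu\mu^*)\Bigr).
\]
Here $\mu$ runs through the paths of length $k$ with source $v$, so that the $\mu\mu^*$ are orthogonal projections with sum $v$. There are at least two such paths, because $v$ reaches $w_0$ in fewer than $k$ steps and $E$ has no sinks. Hence $\alpha(v-\mu\mu^*)$ is very full, by Corollary \ref{coro:order}. Moreover $[\alpha(\mu)u_{r(\mu)}\alpha(\mu)^*]=[u_{r(\mu)}]=0$. By Lemma \ref{lem:null} each factor is null-homotopic in $\cU(\alpha(v))$, so $u_{y,v}$ has a null-homotopy $U_v$.

Regard $\alpha$ as a map to $R[t]$ and put $U=(U_v)$. Then $\alpha_U:L(E)\to R[t]$ is a $*$-homotopy which starts at $\alpha$. Write $y$ also for the equivalence $\sum_vy_v:\alpha(1)\to\beta(1)$. At $t=1$ the homotopy sends $v$ to $\alpha(v)=y^*\beta(v)y$ and $e$ to $u_{y,s(e)}\alpha(e)=y^*\beta(e)y$. Thus $\alpha\sim^*\ad(y^*)\beta$. The last assertion follows from Lemma \ref{lem:rot}.
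\end{proof}

\section{Classification theorems}\label{sec:class}

Throughout this section $\xi:\BF(E)\iso\BF(F)$ is an isomorphism, and $\phi:L(E)\to L(F)$ and $\psi:L(F)\to L(E)$ are the maps of Theorem \ref{thm:inverse}. Thus they are very full, compatible with $\xi$ and $\xi^{-1}$, and unital if $\xi([1]_E)=[1]_F$.

\begin{thm}\label{thm:pos}
Suppose that $\ell$ satisfies \ref{lambda} and that $-1$ is positive in $\ell$. Then $\psi\phi\sim^*_{M_{\pm2}}\id_{L(E)}$ and $\phi\psi\sim^*_{M_{\pm2}}\id_{L(F)}$. If $\xi([1]_E)=[1]_F$, then after conjugating $\psi$ by a unitary we have $\psi\phi\sim^*\id_{L(E)}$ and $\phi\psi\sim^*\id_{L(F)}$.
\end{thm}
\begin{proof}
The first assertion follows from Theorems \ref{thm:inverse} and \ref{thm:htpy}, since $L(E)$ and $L(F)$ are strictly properly infinite. In the unital case, Theorem \ref{thm:htpy} gives unitaries $y$ and $z$ with $\psi\phi\sim^*\ad(y^*)$ and $\phi\psi\sim^*\ad(z^*)$. We finish as in \cite[Theorem 6.1]{cm2}. Put $\psi_1=\ad(y)\psi$ and $\psi_2=\psi\ad(z)$. Then $\psi_1\phi\sim^*\id$ and $\phi\psi_2\sim^*\id$, whence $\phi\psi_1\sim^*\phi\psi_1\phi\psi_2\sim^*\phi\psi_2\sim^*\id$. The map $\psi_1$ is again unital and compatible with $\xi^{-1}$.
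\end{proof}

To prove Theorem \ref{intro:gen} we make $\iota_+\phi$ and $\iota_+\psi$ very full by filling in the other diagonal corner. Call a $*$-homomorphism $\nu$ from a Leavitt path algebra to a strictly properly infinite algebra \emph{negligible} if $\nu\boxplus\nu\approx\nu$.

\begin{lem}\label{lem:negl}
Let $R$ and $S$ be strictly properly infinite.
\begin{itemize}
\item[i)] The $\approx$-classes of $*$-homomorphisms $L(E)\to R$ form an abelian semigroup under $\boxplus$. If $\alpha(1)\beta(1)=0$, then $\alpha+\beta\approx\alpha\boxplus\beta$.
\item[ii)] Negligible maps remain negligible when composed on the left with any $*$-homomorphism $R\to S$, or on the right with any map given by Proposition \ref{prop:lift}.
\item[iii)] There is a very full negligible $*$-homomorphism $L(F)\to L(E)$.
\end{itemize}
\end{lem}
\begin{proof}
If $x\in R$ is an isometry, the comparison $y_v=x\alpha(v)$ has $u_{y,v}=\alpha(v)$, so $\alpha\approx\ad(x)\alpha$. Next let $y:\alpha\to\beta$ and $y':\alpha'\to\beta'$ be comparisons, with $\alpha(1)\alpha'(1)=\beta(1)\beta'(1)=0$. Then $y+y':\alpha+\alpha'\to\beta+\beta'$ is a comparison with $u_{y+y',v}=u_{y,v}+u_{y',v}$, so $\delta(y+y')=\delta(y)+\delta(y')$. Hence the class of a finite orthogonal sum depends only on the classes of its summands, and i) follows.

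The compositions in ii) preserve orthogonal sums. They also preserve $\approx$, by Lemma \ref{lem:d} ii) and Proposition \ref{prop:lift} iii). So they induce semigroup homomorphisms, and these preserve idempotents.

For iii), let $\cR_2$ be the graph with one vertex and two loops. The identity of $L(\cR_2)$ is negligible, because $1\oplus1\sim1$ there and $D(\cR_2,-)=0$. Proposition \ref{prop:lift}, applied to zero homomorphisms, gives very full maps $L(F)\to L(\cR_2)\to L(E)$. Their composite is negligible by ii).
\end{proof}

\begin{thm}\label{thm:gen}
Suppose that $\ell$ satisfies \ref{lambda}. Let $\nu':L(F)\to L(E)$ be very full and negligible, and put
\[
\nu=\phi\nu'\phi,\qquad\Phi=\iota_+\phi+\iota_-\nu,\qquad\Psi=\iota_+\psi+\iota_-\nu'.
\]
Then $\Phi:L(E)\to M_\pm L(F)$ and $\Psi:L(F)\to M_\pm L(E)$ are very full and compatible with $\xi$ and $\xi^{-1}$. Moreover $M_\pm(\Psi)\Phi\sim^s_{M_{\pm2}}\iota_+^2$ and $M_\pm(\Phi)\Psi\sim^s_{M_{\pm2}}\iota_+^2$.
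\end{thm}
\begin{proof}
A diagonal matrix of isometries is an isometry for the involution of $M_\pm$, so $\Phi$, $\Psi$, $M_\pm(\Phi)$ and $M_\pm(\Psi)$ are very full. By Lemma \ref{lem:negl} ii), the maps $\nu'\phi$ and $\nu$ are negligible, and so is $\nu\psi=\phi\nu'\phi\psi\approx\phi\nu'$. A negligible map sends each vertex to a projection $p$ with $p\oplus p\sim p$, whose class in $K_0(-)^*$ is zero. This gives compatibility.

Let $R=M_\pm M_\pm L(E)$. It is strictly properly infinite because $L(E)$ is. Also $-1$ is positive in $R$, because $x=\epsilon_{2,1}-\epsilon_{1,2}\in M_\pm$ satisfies $xx^*=-1$. The very full map $\Theta=M_\pm(\Psi)\Phi:L(E)\to R$ is diagonal, with entries $\psi\phi$, $\nu'\phi$, $\psi\nu$ and $\nu'\nu$. The first is $\approx\id$ and the other three are negligible. By Lemma \ref{lem:negl}, $\Theta\approx\iota_+^2\boxplus\eta$ for a negligible $\eta$, and therefore
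\[
\Theta\boxplus\Theta\approx\iota_+^2\boxplus\Theta.
\]
Both sides are very full, so Theorem \ref{thm:htpy} applies and gives $\Theta\sim^s_{M_{\pm2}}\iota_+^2$. The same argument works for $M_\pm(\Phi)\Psi$, whose diagonal entries are $\phi\psi$, $\nu\psi$, $\phi\nu'$ and $\nu\nu'$.
\end{proof}

Finally we drop the involutions. Write $\alpha\simeq\beta$ for polynomial homotopy through arbitrary algebra homomorphisms.

\begin{thm}\label{thm:noinv}
Let $\ell$ be any commutative ring, equipped with the trivial involution. Then $\iota_1\psi\phi\simeq\iota_1$ and $\iota_1\phi\psi\simeq\iota_1$. If $\xi([1]_E)=[1]_F$, then after conjugating $\psi$ by a unitary we have $\psi\phi\simeq\id_{L(E)}$ and $\phi\psi\simeq\id_{L(F)}$.
\end{thm}
\begin{proof}
In Section \ref{sec:htpy}, the element $\lambda$ was used only to construct $\pi$, and positivity only to construct $\theta$. Replace $\pi$ by the idempotent $G\epsilon_{1,1}G^{-1}\in M_2[t]$, and omit the factor $M_\pm$ and the map $\theta$. The same formulas now yield algebra homotopies in Lemma \ref{lem:rot}, and paths of invertible elements in Lemma \ref{lem:null}. In Theorem \ref{thm:htpy} the elements $U_v$ are then invertible in $\alpha(v)R[t]\alpha(v)$, and we define $\alpha_U$ by $\alpha_U(v)=\alpha(v)$, $\alpha_U(e)=U_{s(e)}\alpha(e)$ and $\alpha_U(e^*)=\alpha(e^*)U_{s(e)}^{-1}$. The proof of Theorem \ref{thm:pos} then applies with $\simeq$ in place of $\sim^*$.
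\end{proof}

\end{document}
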